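\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\bo}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\lv}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cc}{\mathfrak c}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\J}{J_\infty}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\ZHC}{Z_{\mathrm{HC}}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\numberwithin{equation}{section}

\title{Arc spaces and the center of modular affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

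\begin{document}

\begin{abstract}
We determine, at every level, the center of the universal affine vertex algebra of a simple Lie algebra in odd, very good characteristic $p$. At the critical level we prove the conjecture of Arakawa and Wang that the center is generated by the $p$-center and the Harish-Chandra center. At the other levels we give a basis of the center over the $p$-center, and we show that the same generation statement holds exactly when the level does not lie in $\Fp$.
\end{abstract}

\maketitle

\section{Introduction}

The universal affine vertex algebra of a simple Lie algebra $\g$ quantizes the arc space $\J\g$. The symbol of a central vector is a function on $\J\g$ killed by all chiral Hamiltonian vector fields, so to compute the center is to decide which of these functions can be quantized. Over $\mathbb C$ the answer is known \cite{FF,Fre}: all of them at the critical level, and only the constants at the other levels.

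In characteristic $p$ there are two sources of central vectors. One is the {\em $p$-center} $Z_p$, introduced by Arakawa and Wang \cite{AW}. The other is the {\em Harish-Chandra center} $\ZHC$, formed by the invariants of the arc group. In analogy with Veldkamp's theorem \cite{Vel}, it was conjectured in \cite{AW} that the two generate the center at the critical level. Arakawa, Topley and Villarreal \cite{ATV} proved this for classical types when $p$ exceeds the Coxeter number, and for exceptional types when $p$ is large. They also found that away from the critical level the center can be larger than $Z_p$. Recently Dhillon and Losev \cite{DL} described $\ZHC$, including at non-critical levels. To our knowledge, the full center has not been determined at non-critical levels, and the conjecture has not been proved in the whole range of primes considered here.

In this paper we compute the center at all levels, for all odd, very good primes. Write the level as $c-h^\vee$, and let $P_1,\dots,P_\ell$ be basic invariants of $\g$, of degrees $d_1,\dots,d_\ell$.

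For $c=0$ we prove the Arakawa--Wang conjecture (Theorem~\ref{Th:critical}).

For $c\ne0$ the answer involves the invariant polynomials $Q_i$ whose restrictions to a Cartan subalgebra are
$$\sum_j\left(\partial P_i/\partial x_j\right)^p x_j .$$
We construct central vectors $R_i$, depending polynomially on $c$, whose symbols are the divided derivatives $\partial^{(p-1)}Q_i$. We show that the center is a free $Z_p$-module, with basis the monomials in the $\partial^{(pn)}R_i$ with exponents less than $p$ (Theorem~\ref{Th:noncritical}). In particular its character does not depend on $c\neq0$. The center is generated by $Z_p$ and $\ZHC$ if and only if $c\notin\Fp^\times$ (Corollary~\ref{Co:Veldkamp}).

Our starting point is the method by which Arakawa and Moreau \cite{AM} computed the centers of critical W-algebras over $\mathbb C$. The chiral Hamiltonian vector fields on the $m$-th jet scheme have $m+1$ times the rank of the Poisson structure. Hence a central function depends only on the jets of the adjoint quotient, and it is shown to be regular by extending it across codimension two. In characteristic $p$ this bounds the center from above, modulo $p$-th powers; compare \cite{ATV}. We then apply the extension argument a second time, to the symbols of Wakimoto realizations. This reduces the {\em existence} of central vectors to a computation for $\mathfrak{sl}_2$, at any level (Theorem~\ref{Th:descent}).

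Reduction to rank one through Wakimoto modules goes back to \cite{FF}, where it is carried out with screening operators. The vectors $R_i$ are obtained from certain elements $H_i\in\ZHC$, which should be compared with those of \cite{DL}; we claim no priority for their existence at a fixed level. We construct them independently, since we need them as polynomials in $c$ and for small $p$.

\subsection*{Notations}
The field $\kk$ is algebraically closed of characteristic $p$, and $G$ is a simple, simply connected group over $\kk$ with Lie algebra $\g$. We assume that $p$ is odd and very good. That is, we also require $p\nmid n+1$ in type $A_n$, $p>3$ in the exceptional types, and $p>5$ in type $E_8$.

We fix a maximal torus $T$ with Lie algebra $\tf$ and Weyl group $W$, and a Chevalley basis with $\mathfrak{sl}_2$-triples $(e_\beta,h_\beta,f_\beta)$. The simple coroots are $x_1,\dots,x_\ell$. The Borel subgroup $B$ has the {\em negative} roots. The invariant form $(~|~)$ is normalized by $(e_\theta|f_\theta)=1$ for the highest root $\theta$. A monomial is {\em restricted} if all its exponents are less than $p$.

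\section{Modular affine vertex algebras}

We use the following standard consequences of our assumption on $p$; see \cite{Jan,Ric,Spr}.
\begin{itemize}
\item[(G1)] The form is nondegenerate on $\g$ and on $\tf$, and $(e_\beta|f_\beta)\in\Fp^\times$. Distinct positive roots define distinct hyperplanes in $\tf$.
\item[(G2)] Restriction gives $\kk[\g]^G\cong\kk[\tf]^W$. This algebra is freely generated by homogeneous polynomials $P_i$ defined over $\Fp$, of the same degrees $2=d_1<d_2\le\dots\le d_\ell$ as over $\mathbb C$. The $dP_i$ are linearly independent at every regular element, and the non-regular elements have codimension at least two.
\item[(G3)] Over the regular semisimple locus $\g_{rs}$, the map $G\times^B\bo\to\g$ is a Galois covering with group $W$. Its quotient by a simple reflection $s_\alpha$ is the analogous variety for the minimal parabolic subalgebra $\p_\alpha$.
\item[(G4)] The operator $\ad(\sum_{\alpha\text{ simple}}f_\alpha)$ is injective on the span of the positive root vectors.
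\end{itemize}
We identify $\g^*$ with $\g$, and $\kk[\g]$ with $S(\g)$, and we set $\cc=\g/\!/G$.

Let $\Lambda=\mathbb Z_{(p)}[c]$, with $c$ an indeterminate. For a standard Levi subalgebra $\lv$ of the Chevalley form of $\g$, let $V(\lv)$ be the universal affine vertex algebra over $\Lambda$ attached to the form
$$\kappa_\lv=-\tfrac12\,\mathrm{Killing}_\lv+c\,(~|~).$$
Put $V=V(\g)$ and $\pi=V(\tf)$. A subscript $A$ denotes base change. We take either $A=\kk[c]$, or $A=\kk$ with $c$ specialized to a scalar; in the second case we also write $V_c$. We write $x_n$ for the mode $xt^n$ of $x\in\g$, and $x_{j,n}$ for the modes of the coroot $x_j$.

These vertex algebras carry the divided powers $\partial^{(n)}v=v_{(-n-1)}\vac$ of the translation operator. They are graded by conformal weight and by the root lattice, and they have a PBW filtration $F_\bullet$. The center is
$$Z(V_A)=V_A^{\g[t]}=\End_{\widehat\g}(V_A).$$
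It is stable under all $\partial^{(n)}$.

The operators $x_n^p-(x^{[p]})_{pn}$ commute with $\widehat\g$. Applied to $\vac$ they generate the $p$-center $Z_p$, which is stable under all $\partial^{(n)}$ \cite{AW}. The formula
$$\xi(x)=\big(x_{-1}^p-(x^{[p]})_{-p}\big)\vac$$
extends to a $p$-semilinear, $G$-equivariant ring homomorphism $\xi\colon S(\g)\to Z_p$.

For any root $\beta$ and $n\ge0$, the divided powers $e_{\beta,n}^{(j)}$ preserve $V$. The operators
$$g_{\beta,n}(s)=\sum_j s^je_{\beta,n}^{(j)},\qquad s\in\kk,$$
generate the action of $\J G=G(\kk[[t]])$ on $V_A$. This group acts on $Z(V_A)$ by algebra automorphisms, and $\ZHC=V_A^{\J G}$ is contained in $Z(V_A)$.

For an $\mathfrak{sl}_2$-triple of level $k$ we have $e_1f_{-1}^n\vac=n(k-n+1)f_{-1}^{n-1}\vac$. Hence, modulo $p$,
\begin{equation}\label{eq:ef}
e_1^{(p)}f_{-1}^p\vac=(k^p-k)\vac .
\end{equation}

\section{Jet schemes and the adjoint quotient}

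Let $J_mX$ be the $m$-th jet scheme of a variety $X$. For a function $F$ on $X$, let $F_{[n]}=\partial^{(n)}F$ be the function sending an arc $x(z)$ to the coefficient of $z^n$ in $F(x(z))$. Then $\gr V_c=\kk[\J\g]$, with $x_{-n-1}$ corresponding to $x_{[n]}$, and $\gr Z_p=\kk[\J\g]^p$ is the ring of $p$-th powers. On $\gr V_c$ the Lie algebra $\g[t]$ acts by the chiral Hamiltonian vector fields.

By (G2) and triangularity, the differentials $dP_{i,[n]}$, $n\le m$, are independent at every jet $x(z)\in J_m\g$ with $x(0)$ regular. The next lemma is the rank computation of \cite[\S5]{AM}.

\begin{Lem}\label{Lem:rank}
If $f\in\kk[J_m\g]$ is killed by $\g[t]$, then $df$ is a linear combination of the $dP_{i,[n]}$, $n\le m$, with rational functions as coefficients.
\end{Lem}
\begin{proof}
At a jet $x(z)$ with $x(0)\in\g_{rs}$, the vector fields from $\g[t]$ span the image of $\ad x(z)$ on $\g[z]/(z^{m+1})$. This operator is block triangular with diagonal blocks $\ad x(0)$, so its corank is at most $(m+1)\ell$. The $(m+1)\ell$ independent covectors $dP_{i,[n]}$ vanish on its image, and therefore span the annihilator of the image.
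\end{proof}

The following lemma is well known; see \cite{Skr}.

\begin{Lem}\label{Lem:pbasis}
Let $\theta_1,\dots,\theta_r$ be polynomials on an affine space whose differentials are independent outside a closed subset of codimension at least two. If a polynomial $f$ satisfies $df\wedge d\theta_1\wedge\dots\wedge d\theta_r=0$, then it can be written uniquely as $\sum_af_a^p\,\theta^a$, where the $\theta^a$ are the restricted monomials and the $f_a$ are polynomials.
\end{Lem}
\begin{proof}
Near a point where the $d\theta_i$ are independent, complete the $\theta_i$ to \'etale coordinates $(\theta,y)$. The local ring is free over its $p$-th powers on the restricted monomials $\theta^ay^b$. The hypothesis says that $\partial f/\partial y_j=0$ for all $j$, so only terms with $b=0$ occur in $f$. The $f_a$ are thus well defined rational functions, regular outside codimension two. So they are polynomials.
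\end{proof}

\begin{Pro}\label{Pro:classical}
The algebra $\kk[\J\g]^{\g[t]}$ is free over $\kk[\J\g]^p$ on the restricted monomials in the $P_{i,[n]}$. The algebra $\kk[\J\g]^{\J G}$ is freely generated by the $P_{i,[n]}$, and its restriction to $\J\tf$ is injective.
\end{Pro}
\begin{proof}
The first assertion follows from the two lemmas and (G2). If $f$ is $\J G$-invariant, then by uniqueness so are its coefficients $f_a$. Induction on the degree shows that $f$ is a polynomial in the $P_{i,[n]}$. Since $\tf\to\cc$ is generically \'etale, the $P_{i,[n]}$ are algebraically independent on $\J\tf$.
\end{proof}

Write $\partial_j=\partial/\partial x_j$. The polynomial $\sum_j(\partial_jP_i)^px_j$ on $\tf$ is $W$-invariant, because $W$ acts by matrices over $\Fp$. Let $Q_i\in\kk[\g]^G$ be its extension, of degree $p(d_i-1)+1$, and set
$$\Theta_{i,n}=Q_{i,[pn+p-1]}=\partial^{(pn)}\partial^{(p-1)}Q_i,\qquad n\ge0.$$
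This function has conformal weight $p(d_i+n)$. On $\J\tf$ we have
\begin{equation}\label{eq:Theta}
\Theta_{i,n}=\sum_j\sum_{r=0}^n\big((\partial_jP_i)_{[r]}\big)^p\;x_{j,[p(n-r)+p-1]} .
\end{equation}

\begin{Lem}\label{Lem:Theta}
Let $m=pN+p-1$. The differentials $d\Theta_{i,n}$, $n\le N$, are independent outside a closed subset of $J_m\g$ of codimension at least two.
\end{Lem}
\begin{proof}
Let $\delta$ be the product of the positive roots. The Jacobian $\det(\partial_jP_i)$ is nonzero, has the same degree as $\delta$, and vanishes on every root hyperplane. So it is a multiple of $\delta$. An invariant that vanishes on $\ker\beta$ is divisible by $\beta^2$, so $\Delta=\delta^2$ is squarefree in $\kk[\cc]$.

Write $dQ_i=\sum_jM_{ij}\,dP_j$ with $M_{ij}\in\kk[\cc]$. On $\tf$ we have $\partial_jQ_i=(\partial_jP_i)^p$. Hence $\det M$ is a nonzero multiple of $\delta^{p-1}=\Delta^{(p-1)/2}$. Moreover
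$$d\Theta_{i,n}=\sum_{j,r}M_{ij,[r]}\;dP_{j,[pn+p-1-r]} .$$

Suppose that $\sum a_{i,n}\,d\Theta_{i,n}=0$ is a nontrivial relation at a jet $x(z)$ with $x(0)$ regular. Let $n$ be maximal such that $a=(a_{i,n})_i\ne0$. The coefficients of $dP_{j,[s]}$ for $pn\le s<pn+p$ give $a\,M(x(z))\equiv0$ modulo $z^p$. Thus $\det M(x(z))\equiv0$ modulo $z^p$, which forces $\Delta(x(z))\equiv0$ modulo $z^2$. Since $\Delta$ is squarefree, this condition has codimension at least two in $J_m\cc$. The map $J_m\g\to J_m\cc$ is smooth where $x(0)$ is regular, so we conclude by (G2).
\end{proof}

\section{Wakimoto homomorphisms}

In this section we work over $\Lambda$. Over $\mathbb C$ the homomorphisms below are those of \cite[Ch.~6]{Fre}. We give a construction that makes their integrality and transitivity visible.

Let $\p=\lv\oplus\n$ be a parabolic subalgebra containing $\bo$. Let $U$ be the unipotent radical of the opposite parabolic subgroup, viewed as the open cell of the partial flag variety. Then $\g$ acts on $\Lambda[U]$ by derivations, and a basis of $\uu=\operatorname{Lie}U$ gives a basis of the vector fields.

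Inducing the $\g[t]$-module $\Lambda[\J U]$ to $\widehat\g$ at level $\kappa_\g$ gives a vertex algebra $\B_\p$, as in the construction of chiral differential operators in \cite{AG}. It is generated by $V$ and the commutative vertex algebra $\Lambda[\J U]$, subject to
$$x_{(n)}f=\delta_{n,0}\,x\cdot f\qquad(x\in\g,\ f\in\Lambda[U],\ n\ge0).$$
We give $\Lambda[U]$ conformal weight $0$ and filtration degree $0$. Then $\gr\B_\p=\Lambda[\J(U\times\g)]$. Let $M_\p$ be the subalgebra generated by $\Lambda[U]$ and $\uu$.

The weight one part of $\B_\p$ is an extension of $\Lambda[U]\otimes\g$ by the space $\Omega^1(U)$ of one-forms. We call the image of a vector in $\Lambda[U]\otimes\g$ its {\em class}. On classes, the $(0)$-product is the bracket of the action Lie algebroid. For $x\in\g$ and a one-form $\eta$, the vector $x_{(0)}\eta$ is the Lie derivative and $x_{(1)}\eta$ is the contraction. In particular,
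\begin{equation}\label{eq:forms}
\eta\mapsto\big(y\mapsto y_{(1)}\eta\big)\quad\text{is an isomorphism}\quad\Omega^1(U)\to\operatorname{Hom}(\uu,\Lambda[U]).
\end{equation}

\begin{Lem}\label{Lem:split}
For $a\in\p$ there is a unique vector $\tilde a$ of weight one which commutes with $M_\p$ and has class $g\mapsto\Ad_ga$. These vectors generate the affine vertex algebra $V^{\kappa'}(\p)$ of a form $\kappa'$ with $\kappa'(\n,\p)=0$ and $\kappa'|_\lv=\kappa_\lv$. Moreover $\B_\p=M_\p\otimes V^{\kappa'}(\p)$.
\end{Lem}
\begin{proof}
By \eqref{eq:forms}, the class has a unique lift $\tilde a$ with $y_{(1)}\tilde a=0$ for all $y\in\uu$. The class acts by zero on functions, so $\tilde a$ commutes with $\Lambda[U]$. The class is $U$-invariant, so $y_{(0)}\tilde a$ is a one-form for $y\in\uu$. For $y'\in\uu$ we have
$$y'_{(1)}y_{(0)}\tilde a=y_{(0)}y'_{(1)}\tilde a+[y',y]_{(1)}\tilde a=0,$$
so this one-form vanishes. Hence $\tilde a$ commutes with $M_\p$.

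By uniqueness, $\tilde a_{(0)}\tilde b=\widetilde{[a,b]}$. The function $\tilde a_{(1)}\tilde b$ is killed by $\uu$, so it is a constant $\kappa'(a,b)$. The grading by the root lattice gives $\kappa'(\n,\p)=0$. The multiplication map $M_\p\otimes V^{\kappa'}(\p)\to\B_\p$ is bijective on associated graded algebras, because $\g=\uu\oplus\Ad_g\p$ for $g\in U$.

It remains to compute $\kappa'$ on $\lv$, and by invariance it suffices to do so on $\tf$. For $a\in\lv$ the vector $a^M=a-\tilde a$ lies in $M_\p$. If $a\in\tf$, then $a^M=\sum_\beta(\varphi_\beta)_{(-1)}e_\beta$. Here $\beta$ runs over the roots of $\uu$, and $\sum\varphi_\beta(g)e_\beta=a-\Ad_ga$; there is no one-form term, since no one-form has $T$-weight zero. The function $e_\beta\cdot\varphi_\beta$ has $T$-weight zero, and evaluation at $g=1$ shows that it is the constant $-\beta(a)$. For $b\in\tf$ we get
$$b_{(1)}a^M=\sum_\beta(b\cdot\varphi_\beta)_{(0)}e_\beta=\sum_\beta\beta(b)\,e_\beta\cdot\varphi_\beta=-\sum_\beta\beta(a)\beta(b).$$
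Therefore $\kappa'(a,b)=\kappa_\g(a,b)+\sum_\beta\beta(a)\beta(b)=\kappa_\lv(a,b)$.
\end{proof}

Dividing $\B_\p$ by the ideal generated by $\tilde\n$, we obtain a filtered homomorphism
$$w_\p\colon V\longrightarrow\W_\p:=M_\p\otimes V(\lv).$$
For $\p=\bo$ we write $w\colon V\to\W=M\otimes\pi$. For a simple root $\alpha$, let $\lv_\alpha$ be the Levi subalgebra of $\p_\alpha$. The same construction, applied to $\lv_\alpha$ and its Borel subalgebra, gives algebras $\B'$, $M'$ and a homomorphism $w'\colon V(\lv_\alpha)\to M'\otimes\pi$.

\begin{Lem}\label{Lem:trans}
There are homomorphisms $\phi_\alpha\colon\W_{\p_\alpha}\to\W$ and $\psi_\alpha\colon M'\otimes\pi\to\W$ such that $\phi_\alpha w_{\p_\alpha}=w$, the map $\psi_\alpha$ is the identity on $\pi$, and $\phi_\alpha=\psi_\alpha w'$ on $V(\lv_\alpha)$.
\end{Lem}
\begin{proof}
Write $\p=\p_\alpha$, and $U_\bo=U_\p U'$ with $U'$ the root subgroup of $\alpha$. The projection $U_\bo\to U_\p$ is $\g$-equivariant, so it gives a homomorphism $\phi\colon\B_\p\to\B_\bo\to\W$.

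Let $a$ be a root vector in the nilradical $\n$ of $\p$. Since $U'$ normalizes $\n$, the class of $\phi(\tilde a)$ vanishes in $\W$, so $\phi(\tilde a)$ is a one-form. It commutes with $\uu_\p$, so it is pulled back from $U_\p\backslash U_\bo=U'$. Its $T$-weight is not a multiple of $\alpha$, so it is zero. Thus $\phi$ factors through $\W_\p$, and this defines $\phi_\alpha$.

The vectors $\phi(\tilde a)$, $a\in\lv_\alpha$, and the functions on $U_\p\backslash U_\bo=U'$ satisfy the defining relations of $\B'$. So they define a homomorphism $\psi\colon\B'\to\W$, whose image commutes with $\phi(M_\p)$. The subalgebra generated by $\phi(M_\p)$ and $\psi(M')$ contains $M$, since $e_\alpha=\phi(e_\alpha^M)+\psi(e_\alpha)$.

Now let $b\in\bo\cap\lv_\alpha$. The image under $\psi$ of the vector $\tilde b\in\B'$ therefore commutes with $M$, and its class is $g\mapsto\Ad_gb$. By \eqref{eq:forms} it equals the image of $b$ in $\tf\subset\pi$. Hence $\psi$ factors through $M'\otimes\pi$ and is the identity on $\pi$.
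\end{proof}

\section{Arc spaces and reduction to rank one}

We now reduce modulo $p$. We have $\gr(\W_\p)_A=A\otimes\kk[\J Y_\p]$, where
$$Y_\p=\{(g,x)\in U\times\g\mid x\in\Ad_g\p\}.$$
Write $Y=Y_\bo$ and $Y_\alpha=Y_{\p_\alpha}$. The maps $\gr w$ and $\gr\phi_\alpha$ are induced by the natural maps $Y\to Y_\alpha\to\g$. These are generically \'etale by (G3). Hence $\gr w$ and $\gr\phi_\alpha$ are injective, and so are $w$ and $\phi_\alpha$ over $A$.

\begin{Lem}\label{Lem:codim}
Let $Y_\alpha^\circ$ be the locus where $Y_\alpha\to\g$ is \'etale, and let $\Omega\subset\g$ be the union of the images of the $Y_\alpha^\circ$. Then $\g\setminus\Omega$ has codimension at least two.
\end{Lem}
\begin{proof}
The map $G\times(\tf\cap\g_{rs})\to\g_{rs}$, $(g,x)\mapsto\Ad_gx$, is smooth and surjective. The point $\Ad_gx$ lies in $\Omega$ as soon as $g\dot v\in U_\bo B$ for some $v\in W$. The elements $g$ for which this fails form a closed subset of $G\setminus U_\bo B$. This subset contains no $\dot s_\alpha$, hence none of the divisors $\overline{U_\bo\dot s_\alpha B}$. So it has codimension at least two in $G$, and the same holds for $\g_{rs}\setminus\Omega$ in $\g_{rs}$.

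An irreducible divisor $D\subset\g\setminus\g_{rs}$ is the zero set of an invariant polynomial. So $D\cap\tf$ is a nonempty $W$-stable union of root hyperplanes, and it contains $\ker\alpha$ for some simple $\alpha$. By (G1), choose $x\in\ker\alpha$ lying on no other root hyperplane. The differential $(y,x')\mapsto[y,x]+x'$ of $Y_\alpha\to\g$ at $(1,x)$ is bijective. Hence $x\in D\cap\Omega$.
\end{proof}

\begin{Lem}\label{Lem:intersection}
Inside $\kk[\J Y]$ we have $\bigcap_\alpha\kk[\J Y_\alpha]=\kk[\J\g]$.
\end{Lem}
\begin{proof}
Write $\kk[\J\g]=\kk[\g]\otimes\mathcal E$, where $\mathcal E$ is generated by the $x_{[n]}$ with $n\ge1$, and fix a basis $(\varepsilon_\nu)$ of $\mathcal E$. If $X\to\g$ is \'etale, then $\J X=X\times_\g\J\g$. So any $f\in\kk[\J Y]$ is uniquely a finite sum $\sum f_\nu\varepsilon_\nu$ with $f_\nu\in\kk(Y)$.

If $f\in\kk[\J Y_\alpha]$, then each $f_\nu$ is a regular function on $Y_\alpha^\circ$, and in particular is fixed by $s_\alpha$. If this holds for all $\alpha$, then $f_\nu\in\kk(\g)$ by (G3), and $f_\nu$ is regular on $\Omega$. By Lemma~\ref{Lem:codim} it is a polynomial.
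\end{proof}

For a simple root $\alpha$, set
$$\Zc_\alpha=\{z\in\pi_A\mid 1\otimes z\in w'(V(\lv_\alpha)_A)\}.$$
This is a vertex subalgebra of $\pi_A$, stable under all $\partial^{(n)}$.

\begin{Th}\label{Th:descent}
If $z\in\bigcap_\alpha\Zc_\alpha$, then there is a unique $v\in V_A$ with $w(v)=1\otimes z$, and $v\in\ZHC$.
\end{Th}
\begin{proof}
By Lemma~\ref{Lem:trans}, $1\otimes z$ lies in the image of every $\phi_\alpha$. We claim that any vector $y$ with this property lies in $w(V_A)$. Since $\gr\phi_\alpha$ is injective, the symbol of $y$ lies in $A\otimes\kk[\J Y_\alpha]$ for all $\alpha$. By Lemma~\ref{Lem:intersection} it is the symbol of some $w(v')$. The vector $y-w(v')$ again lies in the image of every $\phi_\alpha$, and has smaller degree. The claim follows by induction.

For $\beta>0$ the operators $e_{\beta,n}^{(j)}$ act on $\W$ through the factor $M$, and $w$ intertwines them. So $v$ is fixed by all $g_{\beta,n}(s)$ with $\beta>0$. It has $T$-weight zero, so it is fixed by a Borel subgroup of $G$, and hence by $G$. Conjugating by $G$, we see that it is fixed by $g_{\beta,n}(s)$ for all roots $\beta$.
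\end{proof}

The component of $M$ of conformal weight $0$ and $T$-weight $0$ is spanned by the vacuum. Projecting onto it and composing with $w$ gives a filtered map $\chi\colon V_A\to\pi_A$. The vectors $e_\beta$ with $\beta>0$, and $h^M$ with $h\in\tf$, lie in $M$, and their negative modes raise the conformal weight. Therefore
\begin{equation}\label{eq:chi}
\chi(e_{\beta,-n}v)=0,\qquad\chi(h_{-n}v)=h_{-n}\chi(v)\qquad(\beta>0,\ h\in\tf,\ n\ge1).
\end{equation}
The map $\gr\chi$ is the restriction to $\J\tf$. Proposition~\ref{Pro:classical} thus gives the following.

\begin{Lem}\label{Lem:chi}
If $0\ne v\in V_A$ has a $\J G$-invariant symbol, then $\chi(v)$ has the same degree as $v$, and its symbol is the restriction of that of $v$. In particular $\chi$ is injective on $\ZHC$.
\end{Lem}

\section{The case of rank one}

Set $\hbar=1-c^{p-1}$. For $x$ in the $\Fp$-span of the coroots and $n\ge0$, set
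$$\nu_n(x)=x_{-n-1}^p-c^{p-1}x_{-p(n+1)}\in\pi_A .$$
These vectors are central in $\pi_A$ and $\Fp$-linear in $x$. They satisfy
\begin{equation}\label{eq:nu}
\sum_mz^m\partial^{(m)}\nu_0(x)=\sum_n\nu_n(x)z^{pn},\qquad
\partial^{(pn)}\nu_1(x)=(n+1)\nu_{n+1}(x).
\end{equation}

\begin{Pro}\label{Pro:rankone}
Let $\alpha$ be a simple root, and let $b\in\pi$ be the current of $h_\alpha$.
\begin{enumerate}
\item $\Zc_\alpha$ contains the currents of $\ker\alpha\subset\tf$.
\item If $c=0$, then $\Zc_\alpha$ contains $\frac14b_{-1}^2-\frac12b_{-2}$.
\item For $A=\kk[c]$, $\Zc_\alpha$ contains $\frac14\nu_0(b)^2-\frac\hbar2\nu_1(b)$.
\end{enumerate}
\end{Pro}
\begin{proof}
Part (1) holds because $\ker\alpha$ is central in $\lv_\alpha$, so that $\tilde x=x$ for $x\in\ker\alpha$.

The triple $(e,h,f)$ of $\alpha$ has level $\tau-2$, where $\tau=c\,(e|f)$. Note that $\tau^{p-1}=c^{p-1}$. The algebra $M'$ is the polynomial ring in $a_{-n-1}$ and $\gamma_{-n}$, $n\ge0$, where $a=e$, $\gamma$ is the coordinate on $U'$, and $[a_m,\gamma_n]=\delta_{m+n,0}$. We obtain the usual formulas
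$$w'(e)=a_{-1},\quad w'(h)=b_{-1}-2\gamma_0a_{-1},\quad w'(f)=\gamma_0b_{-1}-\gamma_0^2a_{-1}+(\tau-2)\gamma_{-1}.$$
For the Sugawara vector $S=(e_{-1}f_{-1}+\frac14h_{-1}^2-\frac12h_{-2})\vac$ they give
$$w'(S)=\tau\,a_{-1}\gamma_{-1}+\tfrac14b_{-1}^2-\tfrac12b_{-2}.$$
This proves (2).

For (3) we compute the images of $S_{(-1)}^p\vac$ and of $C=\xi(ef+\frac14h^2)$. The first vector comes from the $p$-center of the Virasoro algebra; compare \cite{JLM,ATV}. For $\xi$, compare \cite{AW}. We use Jacobson's formula: if $q$ is an element and $D$ a derivation of a commutative ring of characteristic $p$, then
\begin{equation}\label{eq:Jac}
(q+D)^p(1)=q^p+D^{p-1}(q).
\end{equation}
Recall also that $\binom{p-1}{j}\equiv(-1)^j$.

The operator $(a_{-1}\gamma_{-1})_{(-1)}$ is $q+D$, with $q=a_{-1}\gamma_{-1}$, $Da_{-n}=na_{-n-2}$ and $D\gamma_{-n}=(n+2)\gamma_{-n-2}$. We have $D^ja_{-1}=0$ for $j>(p-1)/2$, and $D^j\gamma_{-1}=0$ for $j\ge(p-1)/2$. Hence $D^{p-1}q=0$.

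The $(-1)$-st mode of $q=\frac14b_{-1}^2-\frac12b_{-2}$ is $q+\tau D$, with $Db_{-n}=nb_{-n-2}$. Wilson's theorem gives $D^{p-1}b_{-2}=-b_{-2p}$. It also gives
$$D^{p-1}(b_{-1}^2)=(-1)^{(p-1)/2}\big(1\cdot3\cdots(p-2)\big)^2b_{-p}^2=-b_{-p}^2 .$$
The two operators act on different tensor factors, so \eqref{eq:Jac} yields
\begin{equation}\label{eq:Sp}
w'(S_{(-1)}^p\vac)=\tau^pa_{-1}^p\gamma_{-1}^p+\tfrac14\big(b_{-1}^{2p}-c^{p-1}b_{-p}^2\big)-\tfrac12\nu_1(b).
\end{equation}

Next, $h_{-1}$ acts as $q+D$, with $q=w'(h)$, $D\gamma_{-n}=-2\gamma_{-n-1}$, $Da_{-n}=2a_{-n-1}$ and $Db_{-n}=0$. Here $D^{p-1}q=w'(h_{-p}\vac)-b_{-p}$. Hence
$$w'(\xi(h))=b_{-1}^p-b_{-p}-2\gamma_0^pa_{-1}^p,$$
which is central in $(M'\otimes\pi)_A$. Also $\xi(e)$ acts as multiplication by $a_{-1}^p$.

The vector $w'(\xi(f))$ has conformal weight $p$ and $T$-weight $-p\alpha$. The only monomial with these weights that does not involve $\gamma_0$ is $\gamma_{-1}^p$. Its coefficient is extracted by $e_1^{(p)}=a_1^{(p)}$, so it equals $\tau^p-\tau$ by \eqref{eq:ef}. Finally, $C$ is fixed by $g_{\alpha,0}(s)$, which acts on $M'$ by $\gamma_0\mapsto\gamma_0+s$. So $w'(C)$ does not involve $\gamma_0$, and setting $\gamma_0=0$ gives
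\begin{equation}\label{eq:C}
w'(C)=(\tau^p-\tau)\,a_{-1}^p\gamma_{-1}^p+\tfrac14\big(b_{-1}^p-b_{-p}\big)^2 .
\end{equation}

Since $\tau^p-\tau=-\tau\hbar$, the terms in $a_{-1}^p\gamma_{-1}^p$ cancel when we combine \eqref{eq:Sp} and \eqref{eq:C} as follows:
$$w'\big(\hbar\,S_{(-1)}^p\vac+c^{p-1}C\big)=\tfrac14\big(b_{-1}^p-c^{p-1}b_{-p}\big)^2-\tfrac\hbar2\,\nu_1(b).$$
This proves (3).
\end{proof}

\section{Miura polynomials}

To produce elements of $\bigcap_\alpha\Zc_\alpha$ we use the Miura transformation \cite{DS} of the Langlands dual group. In this section $\hbar$ is an indeterminate. Let $\lambda(z)=\sum_{n\ge0}\lambda_nz^n$ be a generic series with values in $\tf^*$. For a simple root $\alpha$, put
$$y_\alpha(z)=\langle\lambda(z),h_\alpha\rangle,\qquad r_\alpha(z)=\tfrac14y_\alpha(z)^2-\tfrac\hbar2\,y_\alpha'(z).$$

\begin{Lem}\label{Lem:Miura}
There are polynomials $\mu_i(\lambda;\hbar)$ over $\Fp$, $1\le i\le\ell$, in $\hbar$ and the coordinates of the $\lambda_n$, with the following properties.
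\begin{enumerate}
\item $\mu_i(\lambda;0)=P_i(\lambda_0)$, and every monomial of $\mu_i$ has the form $\hbar^m\lambda_{n_1}\cdots\lambda_{n_{d_i-m}}$ with $\sum_jn_j=m$.
\item For every simple $\alpha$, $\mu_i$ is a polynomial in $\hbar$ and the Taylor coefficients of $r_\alpha(z)$ and of $\langle\lambda(z),x\rangle$, $x\in\ker\alpha$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\check G$ be the dual group over $\Fp$, so that $\check\tf=\tf^*$. The prime $p$ is very good for $\check G$. Let $\check U$ be its positive maximal unipotent subgroup, $\check\bo_+=\check\tf\oplus\check\uu$, and $\check f=\sum\check f_\alpha$. Choose a complement $\mathfrak s$ to $[\check f,\check\uu]$ in $\check\bo_+$, graded by height.

By (G4) and induction on the height, every operator $-\hbar\partial_z+\check f+X(z)$ with $X(z)\in\check\bo_+[[z]]$ is $\check U[[z]]$-conjugate to a unique operator $-\hbar\partial_z+\check f+v(z)$ with $v(z)\in\mathfrak s[[z]]$. The coefficients of $v$ are polynomials in $\hbar$ and the coefficients of $X$. Take $X=\lambda$, and set
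$$\mu_i=\check P_i(\check f+v(0)),$$
where $\check P_i$ is the invariant polynomial on $\check\g$ that extends $P_i|_\tf\in S(\tf)^W$.

For $\hbar=0$ this equals $\check P_i(\check f+\lambda_0)=P_i(\lambda_0)$. Multiplying the operator by a scalar and conjugating by the principal cocharacter shows that $\mu_i$ is homogeneous of degree $d_i$ in $(\hbar,\lambda)$. Rescaling $z$ gives $\sum_jn_j=m$. This proves (1).

For (2), conjugate first by the element of the root subgroup of $\check e_\alpha$ with parameter $-y_\alpha(z)/2$. A computation with $2\times2$ matrices shows that $\lambda$ is replaced by $(\lambda-\frac12y_\alpha\alpha)+r_\alpha\check e_\alpha$. The first summand depends only on the restriction of $\lambda$ to $\ker\alpha$.
\end{proof}

\section{The center at the critical level}

\begin{Th}\label{Th:critical}
Let $c=0$. There are vectors $S_1,\dots,S_\ell\in\ZHC$ with symbols $P_1,\dots,P_\ell$, and $\ZHC$ is the polynomial algebra on the $\partial^{(n)}S_i$, $n\ge0$. The center $Z(V_0)$ is a free $Z_p$-module on the restricted monomials in the $\partial^{(n)}S_i$. In particular it is generated by $Z_p$ and $\ZHC$.
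\end{Th}
\begin{proof}
Here $\pi_0$ is commutative. In Lemma~\ref{Lem:Miura}, substitute $\hbar=1$ and $\langle\lambda_n,x\rangle=x_{-n-1}$. The Taylor coefficients of $r_\alpha$ become the vectors $\partial^{(n)}(\frac14b_{-1}^2-\frac12b_{-2})$. By Proposition~\ref{Pro:rankone}, $\mu_i$ and its divided derivatives lie in every $\Zc_\alpha$.

Theorem~\ref{Th:descent} gives $S_i\in\ZHC$ with $w(S_i)=1\otimes\mu_i$, and shows that $\partial^{(n)}S_i\in\ZHC$. By Lemma~\ref{Lem:chi} and Lemma~\ref{Lem:Miura}~(1), the symbol of $S_i$ is $P_i$. So the symbol of $\partial^{(n)}S_i$ is $P_{i,[n]}$.

On the other hand, we have $\gr\ZHC\subset\kk[\J\g]^{\J G}$ and $\gr Z(V_0)\subset\kk[\J\g]^{\g[t]}$. Proposition~\ref{Pro:classical} shows that both inclusions are equalities, and the theorem follows by induction on the filtration.
\end{proof}

\section{The center at non-critical levels}

We begin with an upper bound for the center.

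\begin{Lem}\label{Lem:central}
Let $c\in\kk$ and $v\in Z(V_c)$. Then $y=w(v)$ is central in $\W_c$.
\end{Lem}
\begin{proof}
The algebra $\W_c$ is strongly generated by a finite set $\Gamma$, consisting of coordinates on $U$, of degree $0$, and of bases of $\uu$ and $\tf$, of degree $1$. Suppose that $y$ is not central. Let $d$ be the least integer such that $y_{(n)}a\in F_{\deg a+d}$ for all $a\in\Gamma$ and $n\ge0$.

We have
$$[y_{(n)},a_{(-j)}]=\sum_i\binom ni(y_{(i)}a)_{(n-j-i)}.$$
The mode $u_{(l)}$ of a vector $u\in F_r$ raises the degree by at most $r$, and by at most $r-1$ if $l\ge0$. It follows that $y_{(n)}F_m\subset F_{m+d}$. It also follows that the induced operator on $\gr\W_c=\kk[\J Y]$ is a derivation, because it kills $1$ and its commutator with each generator is a multiplication operator.

This derivation vanishes on $\kk[\J\g]$, since $y_{(n)}w(V_c)=0$. As $Y\to\g$ is generically \'etale, it is zero. This contradicts the minimality of $d$.
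\end{proof}

\begin{Pro}\label{Pro:upper}
Let $c\in\kk^\times$. Then $\gr Z(V_c)$ is contained in the free $\kk[\J\g]^p$-module on the restricted monomials in the $\Theta_{i,n}$. In particular, the conformal weights of $Z(V_c)$ are divisible by $p$.
\end{Pro}
\begin{proof}
Let $f\in\kk[J_m\g]$ be the symbol of $v\in Z(V_c)$, where $m=pN+p-1$. Pull $f$ back to $J_mY$. The decomposition $\W=M\otimes\pi$ gives $Y=T^*U\times\tf$, and invariant polynomials on $\g$ pull back to their restrictions to the factor $\tf$. By Lemma~\ref{Lem:rank}, $df$ is therefore a combination of the $dx_{j,[s]}$.

For $x\in\tf$, the mode $x_{s+1}$ acts on $\pi_c$ as
$$(s+1)\,c\,\sum_j(x|x_j)\,\frac{\partial}{\partial x_{j,-s-1}} .$$
It kills $w(v)$ by Lemma~\ref{Lem:central}. Since $c\ne0$, we get $\partial f/\partial x_{j,[s]}=0$ unless $p$ divides $s+1$. So $df$ is a combination of the $dx_{j,[pn+p-1]}$, $n\le N$.

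By \eqref{eq:Theta}, the $d\Theta_{i,n}$, $n\le N$, are obtained from these forms by a block triangular matrix with diagonal blocks $((\partial_jP_i)^p)$. This matrix is generically invertible. Hence $df\wedge\bigwedge_{i,n}d\Theta_{i,n}=0$ on $J_mY$, and so on $J_m\g$. We conclude by Lemmas~\ref{Lem:Theta} and~\ref{Lem:pbasis}.
\end{proof}

\begin{Lem}\label{Lem:gauge}
Let $A=\kk[c]$ and $n\ge1$, and let $x$ be a vector of the Chevalley basis. Then $g_{\beta,n}(s)$ fixes $\xi(x)$ unless $n=1$ and $x$ has $T$-weight $-\beta$. Moreover
$$g_{\beta,1}(s)\,\xi(f_\beta)=\xi(f_\beta)-c\hbar\,(e_\beta|f_\beta)\,s^p .$$
\end{Lem}
\begin{proof}
For $j\ge1$ the vector $e_{\beta,n}^{(j)}\xi(x)$ is central, of conformal weight $p-jn<p$. By Proposition~\ref{Pro:upper}, applied to all $c\in\kk^\times$, it vanishes unless $jn=p$. It also vanishes for $j=1$, since $\xi(x)$ is central. There remains the case $j=p$, $n=1$, in which it is a scalar. This scalar is zero unless $x$ has $T$-weight $-\beta$. For $x=f_\beta$ it is $(c^p-c)(e_\beta|f_\beta)$, by \eqref{eq:ef}.
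\end{proof}

\begin{Th}\label{Th:noncritical}
There are vectors $R_1,\dots,R_\ell\in Z(V_{\kk[c]})$, of conformal weights $pd_i$ and with symbols $\partial^{(p-1)}Q_i$, such that
$$H_i=\xi(P_i)+(1-c^{p-1})R_i$$
and all its divided derivatives lie in $\ZHC$. For every $c\in\kk^\times$, the center $Z(V_c)$ is a free $Z_p$-module on the restricted monomials in the $\partial^{(pn)}R_i$, $n\ge0$.
\end{Th}
\begin{proof}
Let $A=\kk[c]$. In Lemma~\ref{Lem:Miura}, substitute $\hbar=1-c^{p-1}$ and $\langle\lambda_n,x\rangle=\nu_n(x)$. By \eqref{eq:nu}, the Taylor coefficients of $r_\alpha$ become the vectors
$$\partial^{(pn)}\big(\tfrac14\nu_0(b)^2-\tfrac\hbar2\nu_1(b)\big).$$
By Proposition~\ref{Pro:rankone}, the vector $\mu_i(\nu;\hbar)$ lies in every $\Zc_\alpha$. Theorem~\ref{Th:descent} gives $H_i\in\ZHC$, of conformal weight $pd_i$, with $w(H_i)=1\otimes\mu_i(\nu;\hbar)$. It also shows that the divided derivatives of $H_i$ lie in $\ZHC$.

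We next compute $\chi(H_i-\xi(P_i))$. Every monomial of $P_i$ that does not lie in $S(\tf)$ contains a positive root vector. So \eqref{eq:chi} gives
$$\chi(\xi(P_i))=P_i(\zeta_1,\dots,\zeta_\ell),\qquad\zeta_j=x_{j,-1}^p-x_{j,-p}.$$
We have $\nu_0(x_j)=\zeta_j+\hbar\,x_{j,-p}$. Using Lemma~\ref{Lem:Miura}~(1) and Taylor's formula, we obtain
\begin{equation}\label{eq:chiR}
\chi\big(H_i-\xi(P_i)\big)\in\hbar\Big(\sum_j(\partial_jP_i)^p\,x_{j,-p}+F_{p(d_i-1)}\Big),
\end{equation}
where $\partial_jP_i$ is evaluated at the $x_{j,-1}$. The sum in \eqref{eq:chiR} has degree $p(d_i-1)+1$, and by \eqref{eq:Theta} it is the restriction of $\Theta_{i,0}$ to $\J\tf$.

The vector $\xi(P_i)$ is $G$-invariant. So Lemma~\ref{Lem:gauge} gives
\begin{equation}\label{eq:var}
g_{\beta,n}(s)\,\xi(P_i)-\xi(P_i)\in\hbar\,F_{p(d_i-1)}\qquad\text{for all }\beta,\ n\ge0,\ s.
\end{equation}
Specialize $c$ to a root of $\hbar$, that is, to an element of $\Fp^\times$. Then $H_i-\xi(P_i)$ lies in $\ZHC$ by \eqref{eq:var}, and is killed by $\chi$ by \eqref{eq:chiR}. So it vanishes, by Lemma~\ref{Lem:chi}. The roots of $\hbar$ are simple and $V_A$ is free over $A$. Hence
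$$R_i=\big(H_i-\xi(P_i)\big)/\hbar$$
is a well defined central vector of $V_A$.

By \eqref{eq:chiR}, the degree of $R_i$ is greater than $p(d_i-1)$. By \eqref{eq:var}, the generators of $\J G$ change $R_i$ only by elements of $F_{p(d_i-1)}$. So the symbol of $R_i$ is $\J G$-invariant. Lemma~\ref{Lem:chi}, \eqref{eq:chiR} and Proposition~\ref{Pro:classical} now show that this symbol is $\Theta_{i,0}=\partial^{(p-1)}Q_i$.

This symbol does not depend on $c$. Therefore, at every level, $\partial^{(pn)}R_i$ is a central vector with symbol $\Theta_{i,n}$. For $c\in\kk^\times$ the inclusion of Proposition~\ref{Pro:upper} is thus an equality, and the last assertion follows by induction on the filtration.
\end{proof}

\begin{Co}\label{Co:Veldkamp}
For every $c\in\kk^\times$, the character of $Z(V_c)$ is
$$\prod_{n\ge1}\frac1{(1-q^{pn})^{\dim\g}}\;\prod_{i=1}^\ell\prod_{n\ge d_i}\frac{1-q^{p^2n}}{1-q^{pn}} .$$
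For $c\in\kk$, the center $Z(V_c)$ is generated by $Z_p$ and $\ZHC$ if and only if $c\notin\Fp^\times$.
\end{Co}
\begin{proof}
The character is read off from Theorem~\ref{Th:noncritical}. The case $c=0$ is Theorem~\ref{Th:critical}. If $c\notin\Fp$, then $\hbar\ne0$, and $\partial^{(pn)}R_i=\hbar^{-1}\partial^{(pn)}(H_i-\xi(P_i))$ lies in $\ZHC+Z_p$.

Let $c\in\Fp^\times$. In conformal weights at most $2p$, the center is spanned by $Z_p$ and $R_1$. If $Z_p$ and $\ZHC$ generated it, then $\ZHC$ would contain $R_1+\zeta$ for some $\zeta\in Z_p$ of weight $2p$. Since $R_1$ is $G$-invariant, so is $\zeta$. The weight $2p$ part of $Z_p$ is the Frobenius twist of $S^2(\g)\oplus\g$, so $\zeta$ is a multiple of $\xi(P_1)$. At this level $\xi(P_1)=H_1\in\ZHC$, and hence $R_1\in\ZHC$.

However, $P_1$ is a nondegenerate quadratic form, so $\partial P_1/\partial f_\theta=\varepsilon\,e_\theta$ with $\varepsilon\in\Fp^\times$. Over $\kk[c]$, Lemma~\ref{Lem:gauge} and the invariance of $H_1$ give
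$$g_{\theta,1}(s)R_1-R_1=c\,\varepsilon\,s^p\,\xi(e_\theta).$$
This is nonzero for $c\ne0$ and $s\neq0$, a contradiction.
\end{proof}

\begin{thebibliography}{ATV}

\bibitem[AG]{AG} S.~Arkhipov and D.~Gaitsgory, {\em Differential operators on the loop group via chiral algebras}, Int. Math. Res. Not. (2002), 165--210.

\bibitem[AM]{AM} T.~Arakawa and A.~Moreau, {\em Arc spaces and chiral symplectic cores}, Publ. Res. Inst. Math. Sci. 57 (2021).

\bibitem[ATV]{ATV} T.~Arakawa, L.~Topley and J.~J.~Villarreal, {\em The centre of the modular affine vertex algebra}, arXiv:2305.17765.

\bibitem[AW]{AW} T.~Arakawa and W.~Wang, {\em Modular affine vertex algebras and baby Wakimoto modules}, Proc. Sympos. Pure Math. 92, Amer. Math. Soc., 2016.

\bibitem[DL]{DL} G.~Dhillon and I.~Losev, {\em Affine Harish-Chandra center in positive characteristic}, arXiv:2609.23560.

\bibitem[DS]{DS} V.~Drinfeld and V.~Sokolov, {\em Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985), 1975--2036.

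\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, {\em Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Int. J. Mod. Phys. A 7, Suppl. 1A (1992), 197--215.

\bibitem[Fre]{Fre} E.~Frenkel, {\em Langlands correspondence for loop groups}, Cambridge Univ. Press, 2007.

\bibitem[Jan]{Jan} J.~C.~Jantzen, {\em Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem[JLM]{JLM} X.~Jiao, H.~Li and Q.~Mu, {\em Modular Virasoro vertex algebras and affine vertex algebras}, J. Algebra 519 (2019), 273--311.

\bibitem[Ric]{Ric} S.~Riche, {\em Kostant section, universal centralizer, and a modular derived Satake equivalence}, Math. Z. 286 (2017), 223--261.

\bibitem[Skr]{Skr} S.~Skryabin, {\em Invariants of finite group schemes}, J. London Math. Soc. 65 (2002), 339--360.

\bibitem[Spr]{Spr} T.~A.~Springer, {\em Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES 30 (1966), 115--141.

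\bibitem[Vel]{Vel} F.~D.~Veldkamp, {\em The center of the universal enveloping algebra of a Lie algebra in characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 217--240.

\end{thebibliography}

\end{document}
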